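\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\newtheorem{Th}{Theorem}
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[Th]{Remark}

\title[Moment bounds in the Single Ring Theorem]{A short proof of the moment bounds for the support convergence in the Single Ring Theorem}
\author{Claude}
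\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bA=\bU\bT\bV$, where $\bT$ is a fixed $n\times n$ matrix and $\bU,\bV$ are independent Haar unitary matrices, and let $x$ be a uniform random unit vector. We show by a short maximum argument that, for all $k$ and $n$,
$$\E\Tr(\bA^k(\bA^k)^*)\le n\,\E\|\bT x\|^{2k}\qquad\text{and}\qquad \E|\Tr(\bA^k)|^2\le \min(k,n)\,\E\|\bT x\|^{2k}.$$
This gives a proof without combinatorics of the moment bounds that Benaych-Georges derived from the Weingarten calculus for $k\lesssim n^{1/6}$. The first of his bounds is strengthened. The second is false as stated, and we prove it with the missing factor $k$. The error bound for the support convergence in the Single Ring Theorem improves from $e^{-cn^{1/6}}$ to $e^{-cn}$, and the upper bound on the rate from $n^{-1/6}\log n$ to $\sqrt{(\log n)/n}$.
\end{abstract}

\maketitle

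\section{Introduction}

Multiplying a fixed $n\times n$ matrix $\bT$ on both sides by independent Haar unitary matrices gives a random matrix $\bA=\bU\bT\bV$ with the same singular values $s_1,\ldots,s_n$. The Single Ring Theorem of Guionnet, Krishnapur and Zeitouni \cite{GKZ} says that, for large $n$ and under some assumptions (later relaxed in \cite{RV,BD}), the eigenvalues of $\bA$ fill an annulus. Its radii, which already appear in the work of Haagerup and Larsen \cite{HL} on $R$-diagonal operators, are the limits of the numbers $a$ and $b$ given by
\begin{equation}\label{ab}
a^{-2}=\frac1n\sum_{i=1}^n s_i^{-2},\qquad b^2=\frac1n\sum_{i=1}^n s_i^2 .
\end{equation}
Guionnet and Zeitouni \cite{GZ} showed that, with probability tending to one, no eigenvalue stays away from this annulus.

Benaych-Georges \cite{BG} made the last statement quantitative by estimating high powers of $\bA$. With $M=\max_i s_i$, Theorem 1 of \cite{BG} asserts that for $k^6<(2-\varepsilon)n$ and a constant $C=C(\varepsilon)$,
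\begin{align}
\E\Tr(\bA^k(\bA^k)^*)&\le Cnk^2\Big(b^2+\frac{kM^2}{n}\Big)^k,\label{old1}\\
\E|\Tr(\bA^k)|^2&\le C\Big(b^2+\frac{kM^2}{n}\Big)^k.\label{old2}
\end{align}
His argument expands the traces by the Weingarten formula, bounds the Weingarten function uniformly in $k$, and counts the permutations contributing at each order. These bounds were then used in \cite{BGR} to study the fluctuations of analytic functions of $\bA$.

The purpose of this note is to replace that argument by a much shorter one. We obtain \eqref{old1} for all $k$ and $n$, without the factor $Ck^2$. Inequality \eqref{old2} needs a correction, since it fails for $\bT=\bI$ (see Remark \ref{rem:k}). We prove it, again for all $k$ and $n$, with $\min(k,n)$ in place of $C$, which is the best possible factor. The consequences for the extreme eigenvalues are given in Corollaries \ref{cor:tail} and \ref{cor:rate}.

The idea is to forget the particular form of $\bA^k$, and to retain only that its entries and its trace are homogeneous polynomials of degree $k$ in the entries of $\bA$. We show that for \emph{every} such polynomial $f$,
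\begin{equation}\label{intro}
\E|f(\bA)|^2\le \E\|\bT x\|^{2k}\cdot\E|f(\bU)|^2,
\end{equation}
where $x$ is uniform on the unit sphere. This reduces the problem to the powers of $\bU$, which are unitary. It also accounts for the radius $b$, which is the typical value of $\|\bT x\|$.

The closest earlier results are phrased in terms of Schur functions. Fyodorov and Khoruzhenko \cite{FK} used the orthogonality of these functions to compute moments of the characteristic polynomial of $\bA$. Through Schur orthogonality, \eqref{intro} is equivalent to a special case of an inequality conjectured by Cuttler, Greene and Skandera \cite{CGS} and proved by Sra \cite{Sra} with the Harish-Chandra--Itzykson--Zuber integral (see Remark \ref{rem:schur}). Our contribution is the direct proof of \eqref{intro} and its application to \eqref{old1} and \eqref{old2}.

The proof of \eqref{intro} uses only linear algebra and the invariance of the Haar measure. It combines three classical devices. The first is Weyl's unitarian trick. The second is the comparison of two nonnegative eigenfunctions at a maximum of their ratio, as in Perron--Frobenius theory. The third is the fact that the law of $\|\bA v\|/\|v\|$ does not depend on $v$, which Cohen and Newman \cite{CN} exploited to compute Lyapunov exponents.

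\section{Main results}

Throughout, $\bT=\diag(s_1,\ldots,s_n)$ is deterministic with $s_i\ge0$, the matrices $\bU,\bV$ are independent and Haar-distributed on the unitary group, and $\bA=\bU\bT\bV$. The numbers $a,b$ are given by \eqref{ab}, and $M:=\max_i s_i$, $m:=\min_i s_i$. We write $\|\cdot\|$ for the Euclidean norm of $\C^n$ and set
$$\beta_k:=\E\|\bT x\|^{2k},\qquad x\text{ uniform on the unit sphere of }\C^n.$$

\begin{Th}\label{main}
For all integers $n,k\ge1$,
\begin{equation}\label{new1}
\E\Tr(\bA^k(\bA^k)^*)\ \le\ n\beta_k\ \le\ n\Big(b^2+\frac{(k-1)M^2}{2n}\Big)^k
\end{equation}
and
\begin{equation}\label{new2}
\E|\Tr(\bA^k)|^2\ \le\ \min(k,n)\,\beta_k\ \le\ \min(k,n)\Big(b^2+\frac{(k-1)M^2}{2n}\Big)^k.
\end{equation}
In each line, the first inequality is an equality when $\bT=\bI$.
\end{Th}

\begin{rem}\label{rem:k}
Clearly \eqref{new1} implies \eqref{old1} with $C=1$. As for \eqref{old2}, take $\bT=\bI$. Then $\bA$ is Haar-distributed, and by Proposition \ref{haar}, \eqref{old2} reads $k\le C(1+k/n)^k$. Letting $n\to\infty$ with $k$ fixed gives $k\le C$ for every $k$. So \eqref{old2} is false, and the factor $k$ in \eqref{new2} cannot be lowered.

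In the argument sketched in \cite{BG}, this factor corresponds to the $k$ permutations that commute with a $k$-cycle. It is present in the limiting variance $kb^{2k}$ found in \cite{BGR}. The corollaries of \cite{BG} do not rely on \eqref{old2}.
\end{rem}

We write $|\lambda_{\max}(\bA)|$ and $|\lambda_{\min}(\bA)|$ for the largest and smallest moduli of the eigenvalues of $\bA$. As in \cite{BG}, tail bounds follow from Markov's inequality, but $k$ may now be taken of order $n$.

\begin{cor}\label{cor:tail}
If $M>0$, then for all $\delta>0$,
\begin{equation}\label{outer}
\p(|\lambda_{\max}(\bA)|>b+\delta)\le n\exp\Big(-\frac{n\delta^2}{2M^2}\Big).
\end{equation}
If $m>0$, then for all $\delta\in(0,a)$,
\begin{equation}\label{inner}
\p(|\lambda_{\min}(\bA)|<a-\delta)\le n\exp\Big(-\frac{nm^2\delta^2}{2a^4}\Big).
\end{equation}
\end{cor}

\begin{proof}
Put $r=b+\delta$, $D=r^2-b^2$ and $k=\lceil nD/M^2\rceil$. Then $b^2+(k-1)M^2/(2n)\le r^2-D/2$. Since $|\lambda_{\max}(\bA)|^{2k}\le\Tr(\bA^k(\bA^k)^*)$, Markov's inequality and \eqref{new1} give
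$$\p(|\lambda_{\max}(\bA)|>r)\le n\Big(1-\frac{D}{2r^2}\Big)^k\le n\exp\Big(-\frac{nD^2}{2M^2r^2}\Big).$$
As $D\ge\delta r$, this proves \eqref{outer}. For \eqref{inner}, apply \eqref{outer} to $\bA^{-1}=\bV^*\bT^{-1}\bU^*$, for which $b$ and $M$ become $1/a$ and $1/m$, and use $1/(a-\delta)\ge 1/a+\delta/a^2$.
\end{proof}

Taking $\delta=cM\sqrt{(\log n)/n}$ in \eqref{outer} gives the following asymptotic statement.

\begin{cor}\label{cor:rate}
For any sequence of matrices $\bA_n$ as above, with parameters $b_n$ and $M_n>0$, and for any $c>\sqrt2$,
$$\p\Big(|\lambda_{\max}(\bA_n)|>b_n+cM_n\sqrt{\frac{\log n}{n}}\,\Big)\le n^{1-c^2/2}\underset{n\to\infty}{\longrightarrow}0.$$
\end{cor}

The order $\sqrt{(\log n)/n}$ cannot be improved uniformly in $\bT$. Indeed, a normalized complex Ginibre matrix has the law of $\bU\bT\bV$ with an independent random $\bT$ for which, in probability, $M_n\to2$ and $b_n=1+O(1/n)$. By a result of Rider \cite{Rider}, its spectral radius is $1+(\frac12+o(1))\sqrt{(\log n)/n}$ in probability.

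These corollaries keep the eigenvalues from leaving the annulus. That some eigenvalues do come close to its boundary follows from the Single Ring Theorem itself, as in \cite[Corollary 4]{BG}.

\section{Proof of Theorem \ref{main}}

By a \emph{polynomial} on the space $M_n(\C)$ of $n\times n$ matrices, we mean a polynomial in the entries, not involving their complex conjugates. We shall use twice the following fact:
\begin{equation}\label{trick}
\text{\emph{a polynomial $P$ that vanishes on all unitary matrices is zero.}}
\end{equation}
To see this, write an arbitrary matrix as $\bB=\bU_0\diag(\sigma)\bV_0$ with $\bU_0,\bV_0$ unitary. The polynomial $z\mapsto P(\bU_0\diag(z)\bV_0)$ on $\C^n$ vanishes when $|z_1|=\cdots=|z_n|=1$. Hence it vanishes everywhere, and $P(\bB)=0$.

\begin{propo}\label{compare}
For every homogeneous polynomial $f$ of degree $k$ on $M_n(\C)$,
$$\E|f(\bA)|^2\le\beta_k\,\E|f(\bU)|^2.$$
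\end{propo}

\begin{proof}
Let $\cH$ be the finite-dimensional space of these polynomials. By \eqref{trick}, $\E|f(\bU)|^2>0$ for every nonzero $f\in\cH$, so we can define
$$\theta:=\max_{f\in\cH\setminus\{0\}}\frac{\E|f(\bA)|^2}{\E|f(\bU)|^2}.$$
We must show that $\theta\le\beta_k$.

$\bullet$ \emph{The maximizers are stable under right multiplication.} The Hermitian form $f\mapsto\theta\,\E|f(\bU)|^2-\E|f(\bA)|^2$ is nonnegative, so its zero set $\cK$ is a linear subspace of $\cH$. Fix a maximizer $f$, that is, a nonzero element of $\cK$. For $\bB\in M_n(\C)$, define $f_\bB\in\cH$ by $f_\bB(\bX):=f(\bX\bB)$.

If $\bB$ is unitary, then $f_\bB\in\cK$, because $\bU\bB$ and $\bA\bB$ have the laws of $\bU$ and $\bA$. So for any linear form $\ell$ on $\cH$ that vanishes on $\cK$, the polynomial $\bB\mapsto\ell(f_\bB)$ vanishes on unitary matrices, and hence everywhere by \eqref{trick}. Thus $f_\bB\in\cK$ for all $\bB$, that is,
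\begin{equation}\label{stable}
\E|f(\bA\bB)|^2=\theta\,\E|f(\bU\bB)|^2\qquad\text{for all }\bB\in M_n(\C).
\end{equation}

$\bullet$ \emph{Comparison of two eigenfunctions.} Let $e_1,\ldots,e_n$ be the canonical basis of $\C^n$, and set
$$F(\bB):=\E|f(\bU\bB)|^2,\qquad G(\bB):=\sum_{i=1}^n\|\bB e_i\|^{2k}.$$
If $\bW$ is Haar-distributed and independent of $\bA$, then $\bW\bA$ has the law of $\bA$, so that $\E F(\bA\bB)=\E|f(\bW\bA\bB)|^2=\E|f(\bA\bB)|^2$. Also, for a fixed vector $v$, the variable $\|\bA v\|=\|\bT\bV v\|$ has the law of $\|v\|\,\|\bT x\|$. Together with \eqref{stable}, these two remarks give
$$\E F(\bA\bB)=\theta F(\bB),\qquad \E G(\bA\bB)=\beta_kG(\bB).$$
Let $\kappa$ be the maximum of $F$ on the compact set $\{G=1\}$, attained at $\bB_0$. As $F$ and $G$ are both homogeneous of degree $2k$, we have $F\le\kappa G$ everywhere, and $\kappa>0$ because $F(\bI)>0$. Therefore
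$$\theta\kappa=\theta F(\bB_0)=\E F(\bA\bB_0)\le\kappa\,\E G(\bA\bB_0)=\kappa\beta_k,$$
and $\theta\le\beta_k$.
\end{proof}

\begin{lem}\label{sphere}
We have $\displaystyle\beta_k\le\Big(b^2+\frac{(k-1)M^2}{2n}\Big)^k$.
\end{lem}

\begin{proof}
Let $g$ be a standard complex Gaussian vector in $\C^n$. The variables $\xi_i:=|g_i|^2$ are independent and exponential with mean $1$, and $S:=\|\bT g\|^2=\sum_is_i^2\xi_i$ has mean $nb^2$. Integration by parts gives $\E[\xi_i\varphi]=\E[\varphi+\xi_i\partial_i\varphi]$ for any polynomial $\varphi$ in $\xi_1,\ldots,\xi_n$. Hence, for $j\ge1$,
$$\E S^{j+1}=\sum_{i=1}^ns_i^2\,\E[\xi_iS^j]=\sum_{i=1}^ns_i^2\,\E[S^j+js_i^2\xi_iS^{j-1}]\le(nb^2+jM^2)\,\E S^j.$$
On the other hand, $g/\|g\|$ is uniform on the sphere and independent of $\|g\|$, so $\E S^k=\beta_k\,\E\|g\|^{2k}\ge\beta_kn^k$ by Jensen's inequality. Thus $\beta_k\le\prod_{j=0}^{k-1}(b^2+jM^2/n)$, and the inequality of arithmetic and geometric means finishes the proof.
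\end{proof}

To prove the theorem, apply Proposition \ref{compare} to each entry of $\bX^k$ and sum over the entries:
$$\E\Tr(\bA^k(\bA^k)^*)\le\beta_k\,\E\Tr(\bU^k(\bU^k)^*)=n\beta_k.$$
Next, apply it to $\Tr(\bX^k)$ and use the classical identity recalled in Proposition \ref{haar}:
$$\E|\Tr(\bA^k)|^2\le\beta_k\,\E|\Tr(\bU^k)|^2=\min(k,n)\,\beta_k.$$
Lemma \ref{sphere} gives the remaining inequalities in \eqref{new1} and \eqref{new2}. If $\bT=\bI$, then $\beta_k=1$ and $\bA$ has the law of $\bU$, so equality holds in the last two displays. \hfill$\square$

\begin{rem}\label{rem:schur}
We describe the link with \cite{Sra}, which was not used above. The space $\cH$ is the sum of the spaces of matrix coefficients of the irreducible polynomial representations of $GL_n(\C)$ of degree $k$. These are indexed by the partitions $\nu$ of $k$ with at most $n$ parts, and their characters are the Schur functions $\mathsf s_\nu$.

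By Schur orthogonality, the summands are orthogonal for both Hermitian forms in Proposition \ref{compare}, and on the summand $\nu$ the ratio of the two forms is $\mathsf s_\nu(\bT^2)/\mathsf s_\nu(\bI)$. For $\nu=(k)$ this ratio is $\beta_k$, as one sees by taking for $f$ the $k$th power of one entry. Proposition \ref{compare} therefore says that the ratio is largest at $\nu=(k)$. Sra's theorem says, more generally, that it is monotone for the dominance order.
\end{rem}

\section{Appendix: traces of powers of a Haar unitary matrix}

The following identity is well known (see for instance \cite{DE}) and is needed only for \eqref{new2} and Remark \ref{rem:k}. We include its standard proof.

\begin{propo}\label{haar}
For all $n,k\ge1$, we have $\E|\Tr(\bU^k)|^2=\min(k,n)$.
\end{propo}

\begin{proof}
By Weyl's integration formula, the eigenvalues of $\bU$ have density $|\Delta(z)|^2/n!$ with respect to the uniform probability measure on the torus $|z_1|=\cdots=|z_n|=1$, where $\Delta(z)=\det(z_i^{\,j})_{1\le i\le n,\,0\le j\le n-1}$. Expanding the determinant shows that
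$$(z_1^k+\cdots+z_n^k)\,\Delta=\Delta_0+\cdots+\Delta_{n-1},$$
where $\Delta_j$ is obtained from $\Delta$ by changing the exponent $j$ to $j+k$. If $j+k\le n-1$, then $\Delta_j$ has two equal columns and vanishes. Each of the other $\min(k,n)$ terms is a signed sum of $n!$ distinct monomials. No monomial occurs in two of these terms, since the largest exponent of a monomial of $\Delta_j$ is $j+k$. As monomials are orthonormal on the torus, the result follows.
\end{proof}

\end{document}
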